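\documentclass[a4paper,english]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\E}{\mathbb{E}}

\allowdisplaybreaks

\title{Tight Bounds on the Number of Observables Needed to Detect the Entanglement of a Random State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
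We study the following certification problem. A state $\rho$ on $\C^d\otimes\C^d$ is obtained from a Haar-random pure state by tracing out an environment of dimension $s$. How many observables $O_1,\dots,O_k$ must be fixed in advance so that
\[
\Pr_\rho\big[\text{no separable $\sigma$ satisfies } \tr(O_i\sigma)=\tr(O_i\rho) \text{ for all } i\big]\geq 1/2\,?
\]
Liu, Liu, Chen and Ma (Phys.\ Rev.\ Lett., 2022) proved that $k=\Omega(s/\log(sd))$. We show that the answer is $k=\Theta(s^{4/3})$, with no logarithmic loss, for all large $s\le cd^3$. With $cs^{4/3}$ observables the probability above is at most $e^{-cs}$, whatever the local dimensions are. In particular, near the entanglement threshold, a typical state requires a constant fraction of the observables used in full tomography. For $q$ parties the answer is $\Theta(s^{2q/(2q-1)})$. Behind these results is a dimension-free geometric estimate: the bipartite entanglement witnesses of trace one in any $m$-dimensional space of observables have Gaussian width $O(m^{3/8})$. Finally, we show that adaptivity gives a polynomial advantage. For $s\le cd^2$, the number of adaptively chosen observables needed is $\Theta(s)$, and two rounds attain it.
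\end{abstract}

\section{Introduction}\label{sec:intro}
Most bipartite quantum states are entangled, but it is hard to prove this of a given state without knowing a good deal about it beforehand. A line of work \cite{CHKST16,LLCM22,Lu16,SKB15,ZPBC07} has tried to quantify the difficulty by the number of expectation values that have to be measured.

In the model of \cite{LLCM22}, one chooses Hermitian matrices $O_1,\dots,O_k$, called \emph{observables}, and is told the exact values $\tr(O_1\rho),\dots,\tr(O_k\rho)$. The observables \emph{detect} $\rho$ if no separable state has the same $k$ values. This is the strongest test without false positives that can be run on these data. A lower bound on $k$ therefore applies to every such entanglement criterion, linear or not, regardless of its computational cost and of the precision of the measurements.

To detect \emph{every} entangled state, the observables have to be tomographically complete \cite{CHKST16,Lu16}. This worst-case statement leaves open how many are needed for a typical state. The standard model of a typical mixed state is the \emph{random induced state} \cite{ZS01}: take a uniformly random unit vector in $\C^d\otimes\C^d\otimes\C^s$ and trace out the environment $\C^s$. Aubrun, Szarek and Ye \cite{ASY14} showed that this state is entangled with high probability when $s\le cd^3$, and separable with high probability when $s\geq Cd^3\log^2 d$. For $q$ parties they located the threshold at $d^{2q-1}$, up to logarithmic factors.

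Liu, Liu, Chen and Ma \cite{LLCM22} proved a general limitation on detecting these states. They showed that any $k$ observables succeed with probability at most
\[
2\exp\Big((k+1)\ln\big(4d^2\sqrt{k+1}\big)-0.05\,s\Big).
\]
Hence $k=\Omega(s/\log(sd))$ observables are necessary. They also gave a similar result for adaptive procedures. To our knowledge no stronger lower bound has appeared, and the correct order of $k$ was not known. For example, at $s=cd^3$ it could have been anywhere between $d^3/\log d$ and $d^4$.

Other related work analyzes particular criteria on random states, such as a single witness \cite{ZPBC07}, the partial transpose \cite{Aubrun12}, and moments of the partial transpose \cite{LM26}. Aubrun and Szarek \cite{AS17} proved that exponentially many positive maps are needed to detect all robustly entangled states. There each test has access to the whole density matrix, so the resource being counted is different from ours.

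\subsection{Our Contributions}
We determine the number of observables up to a constant factor. Any $k\le cs^{4/3}$ observables detect a random induced state with probability at most $e^{-cs}$ (Corollary~\ref{cor:lower}). This improves the bound of \cite{LLCM22} by a polynomial factor, keeps its exponentially small probability, and removes its dependence on $d$. Conversely, $Cs^{4/3}$ product observables suffice whenever $s\le cd^3$ (Theorem~\ref{thm:upper}). The upper bound is the easy direction: it amounts to applying the entanglement threshold of \cite{ASY14} to a small block of the state. Both bounds extend to any fixed number $q$ of parties, with exponent $2q/(2q-1)$. At $s=cd^3$ we find that $\Omega(d^4)$ observables are necessary, which is an average-case counterpart of \cite{CHKST16,Lu16}.

We then let each observable depend on the values already seen. For $s\le d^2/49$ the complexity drops to $\Theta(s)$ (Theorem~\ref{thm:adaptive}). The procedure has two rounds, and the second consists of one observable. The lower bound allows any number of rounds.

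We now describe the proof of the main lower bound. Rescale $\rho$ to a Wishart matrix $R$ with mean $I$. The projection of $R-I$ onto the span of $k$ linearly independent observables has Frobenius norm about $\sqrt{k/s}$. For $k\ll s$ the data are thus explained by a point of the separable ball of radius $1$ around $I$ \cite{GB02}. That ball is the only property of separability used in \cite{LLCM22}, and it is of no direct help once $k\gg s$. The duality argument of \cite{ASY14} does go beyond the ball. However, it uses the symmetries of the set of separable states, which are lost on projecting to an arbitrary subspace.

We instead build a mixture of product states that nearly explains the data. To each product state we associate a slightly perturbed Wishart distribution, and we weight the product state by the likelihood ratio of that distribution at the observed sample. A second moment calculation shows that the mixture matches the data up to an error of Euclidean norm $O(1)$, although the data have norm as large as $s^{1/6}$. An error of this size cannot be exploited by a witness.

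Expanding the second moment of a mixture over two independent copies of the planted object is the method of Ingster and Suslina \cite{IS03}. Li and Woodruff \cite{LW16} applied it to a Gaussian rank-one matrix seen through an arbitrary linear sketch, after conditioning on the length of the sketched matrix, and we use the same conditioning. Weighting planted objects by a likelihood ratio is also the idea of pseudo-calibration \cite{BHKKMP19}. In our setting the weights stay nonnegative, so they give an actual mixture of product states.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation.}
Fix an integer $q\geq2$ and put
\[
\kappa=1-\frac1{2q}\geq\frac34 .
\]
The letters $c,C$ denote positive constants that depend only on $q$ and may change from line to line. We work on $\C^{d_1}\otimes\cdots\otimes\C^{d_q}$, of total dimension $D$. Let $\Herm$ be the real space of Hermitian $D\times D$ matrices, with inner product $\ip AB=\tr(AB)$, and let $P_E$ be the orthogonal projection onto a subspace $E\subseteq\Herm$. We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|_F$ and $\|\cdot\|_{op}$ for the Frobenius and operator norms of a linear map, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The Gaussian width of a bounded set $\cW\subseteq\Herm$ is $\omega(\cW)=\E\sup_{W\in\cW}\ip WG$, where $G$ is a standard Gaussian vector in $\Herm$.

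\subsection*{Random induced states.}
Let $N_\C(0,\Sigma)$ be the distribution with density $\pi^{-D}(\det\Sigma)^{-1}e^{-\psi^*\Sigma^{-1}\psi}$ on $\C^D$. Let $\Psi$ be a $D\times s$ matrix with independent $N_\C(0,I)$ columns, and set
\[
R=\frac1s\Psi\Psi^*,\qquad Y=R-I,\qquad \rho=\frac{R}{\tr R}.
\]
Then $\rho$ is a random induced state with environment dimension $s$ \cite{ZS01}. Diagonalizing $A\in\Herm$ shows that
\begin{equation}\label{eq:var}
\E\ip AY=0,\qquad \E\ip AY^2=\|A\|_F^2/s .
\end{equation}

\subsection*{Separability and witnesses.}
A state is \emph{separable} if it is a convex combination of states $\varphi\varphi^*$ with $\varphi=\varphi_1\otimes\cdots\otimes\varphi_q$. We call $W\in\Herm$ a \emph{witness} if $\varphi^*W\varphi\geq0$ for every such product vector. For a subspace $E\subseteq\Herm$ containing $I$, define
\[
\cW_E=\{W\in E:\ W\text{ is a witness},\ \tr W=1\},\qquad Z_E=\max\Big\{0,\ \sup_{W\in\cW_E}\ip W{-Y}\Big\}.
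\]

\begin{proposition}\label{prop:sep}
Let $E=\spn\{I,O_1,\dots,O_k\}$. If $O_1,\dots,O_k$ detect $\rho$, then $Z_E>1$.
\end{proposition}
\begin{proof}
The vectors $(\tr(O_i\sigma))_{i\le k}$ with $\sigma$ separable form a compact convex set that misses $(\tr(O_i\rho))_{i\le k}$. A separating hyperplane gives $W\in E$ with $\ip W\sigma>0$ for all separable $\sigma$ and $\ip W\rho<0$. Taking $\sigma=I/D$ shows that we can normalize $\tr W=1$. Then $\ip W{-Y}=1-\ip WR>1$.
\end{proof}

\begin{proposition}[\cite{GB02}]\label{prop:ball}
Let $q=2$. If $X\in\Herm$ and $\|X\|_F\le1$, then $I+X$ is a nonnegative multiple of a separable state.
\end{proposition}

\subsection*{Gaussian inequalities.}
Below, $g$ is a standard real Gaussian vector.

\begin{proposition}[Hypercontractivity, {\cite[Chapter 5]{Janson97}}]\label{prop:hyper}
If $f$ is a polynomial of degree at most $2q$, then $\|f(g)\|_p\le(p-1)^q\|f(g)\|_2$ for all $p\geq2$. By H\"older's inequality and the case $p=4$, also $\|f(g)\|_2\le9^q\|f(g)\|_1$.
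\end{proposition}

\begin{proposition}[Concentration, \cite{Ledoux01}]\label{prop:conc}
If $\Pr[g\in\Omega]\geq1/2$, then $\Pr[\operatorname{dist}(g,\Omega)>t]\le e^{-t^2/2}$ for all $t>0$.
\end{proposition}

The next statement follows by integrating the tail bound in \cite[Theorem 3.1]{KMR14}. Here $\gamma_2$ is Talagrand's chaining functional. We only need that $\gamma_2$ is monotone in the metric, and that $\gamma_2(\cW,\|\cdot\|_F)\le C\omega(\cW)$ by the majorizing measure theorem \cite{Talagrand14}.

\begin{proposition}[\cite{KMR14}]\label{prop:kmr}
For every bounded set $\cA$ of real matrices,
\[
\E\sup_{A\in\cA}|Ag|\le C\Big(\sup_{A\in\cA}\|A\|_F+\gamma_2(\cA,\|\cdot\|_{op})\Big).
\]
\end{proposition}

\section{Lower Bound for Fixed Observables}\label{sec:lower}
We need two lemmas. The first is a standard Gaussian integral. For $B\in\Herm$ with $\|B\|_{op}<1$, let $L_B(\Psi)$ be the likelihood ratio of $s$ independent $N_\C(0,I+B)$ columns with respect to $s$ independent $N_\C(0,I)$ columns.

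\begin{lemma}\label{lem:det}
If $B,B'\in\Herm$ have operator norm less than $1$, then
\[
\E L_B=1,\qquad \E[L_BY]=B,\qquad \E[L_BL_{B'}]=\det(I-BB')^{-s}.
\]
\end{lemma}
\begin{proof}
The first two identities hold because $L_B$ is the density of a law under which $R$ has mean $I+B$. For the third, by independence it suffices to take $s=1$. The matrix $J=(I+B)^{-1}+(I+B')^{-1}-I$ is positive definite, as each inverse exceeds $I/2$. Hence
\[
\E[L_BL_{B'}]=\frac{\pi^{-D}\int_{\C^D}e^{-\psi^*J\psi}\,d\psi}{\det(I+B)\det(I+B')}=\frac1{\det\big((I+B)J(I+B')\big)},
\]
and $(I+B)J(I+B')=I-BB'$.
\end{proof}

The second lemma turns a random product state, seen through $E$, into a bounded isotropic random vector. It contains everything that the main theorem uses about witnesses.

\begin{lemma}\label{lem:iso}
Let $E\subseteq\Herm$ be an $m$-dimensional subspace containing $I$. There exist a random vector $z\in\R^m$ and a linear map $T:\Herm\to\R^m$ with $\|T\|_{op}\le\sqrt2$ such that the following hold.
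\begin{enumerate}[label=(\roman*)]
\item $z$ has mean zero and identity covariance, and $|z|\le C\sqrt m$ almost surely.
\item $\|\ip zv\|_p\le Cp^q|v|$ for all $v\in\R^m$ and $p\geq1$.
\item Every $W\in\cW_E$ can be written as $W=T^*w$, where $|w|\le C$ and $\ip wz\geq-C$ almost surely.
\end{enumerate}
In particular, $\|W\|_F\le C$ for all $W\in\cW_E$.
\end{lemma}
\begin{proof}
Identify $E$ isometrically with $\R^m$. Let $u_t\in\C^{d_t}$ be independent $N_\C(0,I)$ vectors and let $\Phi=u_1u_1^*\otimes\cdots\otimes u_qu_q^*$. Then $\E\Phi=I$. Moreover $\E[u_tu_t^*\otimes u_tu_t^*]$ is the identity plus the swap operator. Writing $\tr_S$ for the partial trace over the parties in $S$, we get for $A\in\Herm$
\[
\E\ip A\Phi^2=\sum_{S\subseteq\{1,\dots,q\}}\|\tr_SA\|_F^2\geq(\tr A)^2+\|A\|_F^2 .
\]
Thus $\Var\ip A\Phi\geq\|A\|_F^2$. In other words, all eigenvalues of the covariance $K$ of $P_E\Phi$ on $E$ are at least $1$. The vector $x=K^{-1/2}P_E(\Phi-I)$ has mean zero and identity covariance, and its coordinates are polynomials of degree at most $2q$ in independent real Gaussians.

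Let $\delta=81^{-q}/64$ and $\cE=\{|x|^2\le m/\delta\}$. Markov's inequality gives $\Pr(\cE^c)\le\delta$. For a unit vector $v$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:hyper} give
\[
\big|\E[\ip xv\mathbf 1_{\cE^c}]\big|\le\sqrt\delta\le\frac18,\qquad \E[\ip xv^2\mathbf 1_{\cE^c}]\le9^q\sqrt\delta=\frac18 .
\]
Let $\tilde x$ have the law of $x$ conditioned on $\cE$. It follows that its mean $\bar x$ satisfies $|\bar x|\le1/4$, and that its covariance $\Sigma$ has all eigenvalues in $[1/2,2]$. Define
\[
z=\Sigma^{-1/2}(\tilde x-\bar x),\qquad T=\Sigma^{-1/2}K^{-1/2}P_E .
\]
Then $\|T\|_{op}\le\sqrt2$ and (i) holds. Conditioning on $\cE$ increases $L^p$ norms by a factor of at most $2$, so (ii) follows from Proposition~\ref{prop:hyper}.

For (iii), let $W\in\cW_E$. The polynomial $\ip W\Phi=1+\ip{K^{1/2}W}x$ is nonnegative and has mean $1$, so its $L^1$ norm is $1$. By Proposition~\ref{prop:hyper}, $|K^{1/2}W|\le\|\ip W\Phi\|_2\le9^q$. Put $w=\Sigma^{1/2}K^{1/2}W$. Then $T^*w=W$, $|w|\le\sqrt2\cdot9^q$, and
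\[
\ip wz=\ip{K^{1/2}W}{\tilde x}-\ip{K^{1/2}W}{\bar x}\geq-1-9^q.\qedhere
\]
\end{proof}

We can now prove our main estimate. The dimensions $d_1,\dots,d_q$ do not appear in it.

\begin{theorem}\label{thm:main}
Let $E\subseteq\Herm$ be an $m$-dimensional subspace containing $I$. If $s\geq Cm^\kappa$, then
\[
\E Z_E\le C\sqrt{m^\kappa/s}.
\]
\end{theorem}
\begin{proof}
Let $z$ and $T$ be as in Lemma~\ref{lem:iso}, with $z$ independent of $\Psi$. Let $\eps\in(0,1)$ be a small constant depending only on $q$. The constants $C$ inside this proof do not depend on $\eps$. Set
\[
\tau=\eps m^{-\kappa},\qquad\beta=\sqrt{\tau/s},\qquad\lambda=\sqrt{\tau s},\qquad B_z=\beta\,T^*z ,
\]
and assume that $s\geq1/\tau$. Then
\begin{equation}\label{eq:params}
s\beta^2=\lambda\beta=\lambda^2/s=\tau,\qquad\beta\le\tau\le\eps m^{-3/4}.
\end{equation}
In particular $\|B_z\|_F\le C\beta\sqrt m\le1/2$ when $\eps$ is small, so Lemma~\ref{lem:det} applies to $B_z$. Consider the following function of $\Psi$, with values in $\R^m$:
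\[
\zeta=\E_z\big[z\,L_{B_z}(\Psi)\big]-\lambda\,TY .
\]
We claim that
\begin{equation}\label{eq:claim}
\E|\zeta|^2\le C .
\end{equation}

Let us first see why this suffices. Take $W=T^*w\in\cW_E$ as in Lemma~\ref{lem:iso}(iii). Since $L_{B_z}\geq0$,
\[
\lambda\ip W{-Y}=\ip w\zeta-\E_z\big[\ip wzL_{B_z}(\Psi)\big]\le C|\zeta|+C\E_zL_{B_z}(\Psi).
\]
The right-hand side is nonnegative and does not depend on $W$, so it bounds $\lambda Z_E$. Taking expectations over $\Psi$ gives $\E Z_E\le C/\lambda=C\eps^{-1/2}\sqrt{m^\kappa/s}$, which is the assertion.

It remains to prove \eqref{eq:claim}. Let $z'$ be an independent copy of $z$. By Lemma~\ref{lem:det}, \eqref{eq:var} and \eqref{eq:params},
\begin{align*}
\E|\zeta|^2&=\E\big[\ip z{z'}\det(I-B_zB_{z'})^{-s}\big]-2\lambda\E\ip z{TB_z}+\lambda^2\E|TY|^2\\
&=\E\big[\ip z{z'}\det(I-B_zB_{z'})^{-s}\big]-2\tau\tr(TT^*)+\tau\tr(TT^*).
\end{align*}
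Expanding the logarithm of the determinant gives $\det(I-B_zB_{z'})^{-s}=e^{\xi+\eta}$, where
\[
\xi=s\tr(B_zB_{z'})=\tau\ip z{TT^*z'},\qquad\eta=s\sum_{j\geq2}\frac{\tr\big((B_zB_{z'})^j\big)}j .
\]
All of these traces are real. By Lemma~\ref{lem:iso}(i) we have $\E\ip z{z'}=0$ and $\E[\ip z{z'}\xi]=\tau\tr(TT^*)$. The leading terms therefore cancel:
\begin{equation}\label{eq:second}
\E|\zeta|^2=\E\big[\ip z{z'}\,(e^{\xi+\eta}-1-\xi)\big].
\end{equation}

\emph{Bounds on $\xi$.} Conditioning on $z'$ and using Lemma~\ref{lem:iso}(i) and (ii), we get for all $p\geq1$
\begin{equation}\label{eq:moments}
\|\ip z{z'}\|_p\le Cp^q\sqrt m,\qquad\|\xi\|_p\le C\tau\min\{p^q\sqrt m,\ m\}.
\end{equation}
The exponent $\kappa$ comes from the inequality
\[
\min\{p^q\sqrt m,\ m\}\le(p^q\sqrt m)^{1/q}\,m^{1-1/q}=p\,m^\kappa .
\]
It shows that $\|\xi\|_p\le C\eps p$. Since $j!\geq(j/e)^j$, for small $\eps$ we obtain
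\begin{equation}\label{eq:expmoment}
\E e^{4|\xi|}\le\sum_{j\geq0}(4eC\eps)^j\le2 .
\end{equation}

\emph{Bounds on $\eta$.} We have $|\tr((B_zB_{z'})^j)|\le(\|B_z\|_F\|B_{z'}\|_F)^j$, and $\|B_z\|_F\|B_{z'}\|_F\le\min\{C\beta^2m,1/4\}$. By \eqref{eq:params}, $s\beta^4\le\tau^3$ and $s\beta^6\le\tau^5$. So for small $\eps$, almost surely,
\[
|\eta|\le C\tau^3m^2\le m^{-1/4},
\]
and the terms with $j\geq3$ contribute at most $C\tau^5m^3\le Cm^{-3/4}$ to $|\eta|$.

The term $j=2$ is smaller on average than this pointwise bound suggests. Fix $z$, put $A=T^*z$, and let $M_A:\Herm\to\Herm$ be the self-adjoint map $X\mapsto AXA$. The term equals $\frac12s\beta^4\ip{z'}{Qz'}$, where $Q=TM_AT^*$ is a symmetric $m\times m$ matrix. If $A$ has eigenvalues $a_1,\dots,a_D$, then $M_A$ has eigenvalues $a_ia_l$ for $1\le i,l\le D$. Thus $\|M_A\|_F=\|A\|_F^2\le Cm$. As $z'$ is isotropic,
\[
\E_{z'}|\ip{z'}{Qz'}|\le\tr\sqrt{Q^2}\le\sqrt m\,\|Q\|_F\le2\sqrt m\,\|M_A\|_F\le Cm^{3/2}.
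\]
Hence $\E|\eta|\le C\tau^3m^{3/2}+Cm^{-3/4}\le Cm^{-3/4}$, and
\begin{equation}\label{eq:eta}
\|\eta\|_2\le\big(\|\eta\|_\infty\|\eta\|_1\big)^{1/2}\le Cm^{-1/2}.
\end{equation}

\emph{Conclusion.} Because $|\eta|\le1$,
\[
|e^{\xi+\eta}-1-\xi|\le|e^\xi-1-\xi|+e^\xi|e^\eta-1|\le e^{|\xi|}(\xi^2+2|\eta|).
\]
Insert this in \eqref{eq:second}, apply H\"older's inequality with exponents $4,4,2$, and use \eqref{eq:moments}--\eqref{eq:eta}:
\[
\E|\zeta|^2\le\|\ip z{z'}\|_4\,\|e^{|\xi|}\|_4\,\big(\|\xi\|_4^2+2\|\eta\|_2\big)\le C\sqrt m\,\big(\tau^2m+m^{-1/2}\big)\le C .
\]
The last step uses $\tau\le m^{-3/4}$. This proves \eqref{eq:claim}.
\end{proof}

We draw three consequences. The first is purely geometric, and we use it to pass from an expectation to an exponentially small probability.

\begin{corollary}[Width of the witnesses in a subspace]\label{cor:width}
For every $m$-dimensional subspace $E\subseteq\Herm$ containing $I$, we have $\omega(\cW_E)\le Cm^{\kappa/2}$. For two parties this is $Cm^{3/8}$.
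\end{corollary}
\begin{proof}
Keep $D$ and $E$ fixed and let $s\to\infty$. By \eqref{eq:var} and the central limit theorem, $-\sqrt s\,Y$ converges in distribution to $G$, and $\E\|\sqrt s\,Y\|_F^2=D^2$ for all $s$. The function $X\mapsto\sup_{W\in\cW_E}\ip WX$ is Lipschitz, so its expectations converge by uniform integrability. Hence $\omega(\cW_E)\le\limsup_s\sqrt s\,\E Z_E\le Cm^{\kappa/2}$.
\end{proof}

\begin{corollary}[Lower bound for detection]\label{cor:lower}
For all $d_1,\dots,d_q$ and $s$, any $k\le cs^{2q/(2q-1)}$ observables detect $\rho$ with probability at most $e^{-cs}$.
\end{corollary}
\begin{proof}
We may assume $k\geq1$. Let $E=\spn\{I,O_1,\dots,O_k\}$, of dimension $m\le2k$. Since $1/\kappa=2q/(2q-1)$, choosing $c$ small makes $m^\kappa/s$ as small a constant as we wish. Theorem~\ref{thm:main} then gives $\E Z_E\le1/8$, and Corollary~\ref{cor:width} gives $\omega(\cW_E)\le\sqrt s$.

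Regard $\sqrt2\,\Psi$ as a standard Gaussian vector in $\R^{2Ds}$. For Hermitian $W$, the real-linear map $\Psi\mapsto W\Psi$ has Frobenius norm $\sqrt{2s}\,\|W\|_F$ and operator norm at most $\|W\|_F$. Recall that $\|W\|_F\le C$ on $\cW_E$. Proposition~\ref{prop:kmr} and the majorizing measure theorem give
\[
\E\sup_{W\in\cW_E}\|W\Psi\|_F\le C\big(\sqrt s+\omega(\cW_E)\big)\le C_1\sqrt s .
\]
By Markov's inequality, the closed set
\[
\Omega=\Big\{\Psi:\ Z_E\le\tfrac12,\ \ \sup_{W\in\cW_E}\|W\Psi\|_F\le4C_1\sqrt s\Big\}
\]
has probability at least $1/2$. Suppose that $\Psi=\Psi_0+\Delta$ with $\Psi_0\in\Omega$ and $\|\Delta\|_F\le a\sqrt s$. For every $W\in\cW_E$,
\[
\frac1s\big|\tr(\Psi^*W\Psi)-\tr(\Psi_0^*W\Psi_0)\big|\le\frac{2\|W\Psi_0\|_F\|\Delta\|_F+\|W\|_{op}\|\Delta\|_F^2}s\le8C_1a+Ca^2 .
\]
For a small enough constant $a$ this is at most $1/2$, and then $Z_E\le1$ at $\Psi$. Proposition~\ref{prop:conc} now gives $\Pr[Z_E>1]\le e^{-a^2s}$, and Proposition~\ref{prop:sep} finishes the proof.
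\end{proof}

By averaging, Corollary~\ref{cor:lower} also holds for observables drawn at random independently of $\rho$.

\begin{corollary}[Tomography on average]\label{cor:tomography}
There are absolute constants $c_0,c>0$ such that the random induced state on $\C^d\otimes\C^d$ with $s=\lfloor c_0d^3\rfloor$ is entangled with probability tending to $1$ as $d\to\infty$, while for large $d$ any $cd^4$ observables detect it with probability at most $e^{-cd^3}$.
\end{corollary}
\begin{proof}
The first assertion is due to \cite{ASY14}, and also follows from Theorem~\ref{thm:upper} below. The second is Corollary~\ref{cor:lower} with $q=2$.
\end{proof}

\section{A Matching Upper Bound}\label{sec:upper}
A block of a Wishart matrix is again a Wishart matrix. We can therefore do tomography on the smallest block that is still entangled. The size of that block is given by the threshold in \cite{ASY14}, and we include a short direct proof of the half that we need.

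If $X$ is the average of $r$ independent exponential variables of mean $1$, the Chernoff bound gives
\begin{equation}\label{eq:gamma}
\Pr[|X-1|>t]\le2e^{-rt^2/4},\qquad0\le t\le1 .
\end{equation}
This applies with $r=s$ to $X=\varphi^*R\varphi$, for any fixed unit vector $\varphi$.

\begin{lemma}\label{lem:row}
Let $a$ be an index and let $J$ be a set of $r\geq1$ indices with $a\notin J$. Then $\sum_{b\in J}|R_{ab}|^2\geq r/(4s)$ with probability at least $1-2e^{-s/16}-2e^{-r/16}$.
\end{lemma}
\begin{proof}
Given row $a$ of $\Psi$, the entries $R_{ab}$ with $b\in J$ are independent centered complex Gaussians of variance $R_{aa}/s$. Apply \eqref{eq:gamma} with $t=1/2$, first to $R_{aa}$ and then to the average of the variables $s|R_{ab}|^2/R_{aa}$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that $s\le c\,(\min_td_t)^{2q-1}$. There is a set of at most $Cs^{2q/(2q-1)}$ observables, each a tensor product of local observables, that detects $\rho$ with probability tending to $1$ as $s\to\infty$.
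\end{theorem}
\begin{proof}
Let $n=\lceil(C_0s)^{1/(2q-1)}\rceil$ for a large constant $C_0$, and let $N=n^q$. With $c=1/C_0$ we have $n\le d_t$ for all $t$. Measure the $N^2$ elements of a product basis of the Hermitian matrices supported on $(\C^n)^{\otimes q}$. Let $R_0$ be the compression of $R$ to this subspace. Local compressions preserve separability. So if the observables fail to detect $\rho$, then $R_0$ is a nonnegative multiple of a separable state. We show that this is unlikely.

Let $\mu$ be the maximum of $|\varphi^*(R_0-I)\varphi|$ over unit product vectors in $(\C^n)^{\otimes q}$. The unit sphere of $\C^n$ has a $\frac14$-net with at most $9^{2n}$ points. The operator norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on such a net. Using this for one factor at a time, we bound $\mu$ by $2^q$ times a maximum over $9^{2qn}$ fixed unit vectors. Take $t=\sqrt{20qn/s}$ in \eqref{eq:gamma}, and note that $t\to0$. With probability $1-o(1)$,
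\[
\mu\le2^q\sqrt{20qn/s}\le1 .
\]

Let $H$ be the off-diagonal part of $R_0$ in the standard basis. The standard basis vectors are product vectors, so every diagonal entry of $R_0-I$ is at most $\mu$ in absolute value. Hence $\tr R_0\le2N$, and $\varphi^*H\varphi\le2\mu$ for all unit product vectors $\varphi$. If $R_0$ is a nonnegative multiple of a separable state, it follows that
\[
\|H\|_F^2=\ip H{R_0}\le2\mu\tr R_0\le CN\sqrt{n/s},
\]
where $C$ does not depend on $C_0$. On the other hand, Lemma~\ref{lem:row} and a union bound over the $N$ rows give $\|H\|_F^2\geq N(N-1)/(4s)$ with probability $1-o(1)$. Together these inequalities force $n^{2q-1}\le Cs$, which is false if $C_0$ is large enough.
\end{proof}

\section{Adaptive Observables}\label{sec:adaptive}
In this section $q=2$ and $d_1=d_2=d$. An \emph{adaptive procedure} chooses each observable as a measurable function of the exact values seen so far and of an independent random seed. It detects $\rho$ if the observables that it ends up choosing detect $\rho$.

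\begin{theorem}\label{thm:adaptive}
\begin{enumerate}[label=(\alph*)]
\item If $s\le d^2/49$, there is a two-round procedure with $O(s)$ observables that detects $\rho$ with probability tending to $1$ as $s\to\infty$.
\item For all $d$ and $s$, an adaptive procedure with $k\le cs$ observables detects $\rho$ with probability at most $e^{-s/16}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $n=\lceil5\sqrt s\rceil$, so that $n+1\le d$, and use the basis vectors $e_0,\dots,e_n$ in each factor. Write $X^{\Gamma}$ for the partial transpose, defined by $X^{\Gamma}_{(a,b),(a',b')}=X_{(a,b'),(a',b)}$. Let
\[
x=\sum_{a,b=1}^nR_{(a,0),(0,b)}\,e_a\otimes e_b .
\]
In the first round, measure $\rho_{(0,0),(0,0)}$ and the real and imaginary parts of $\rho_{(a,0),(0,b)}$ for $1\le a,b\le n$. These values determine $v=x/|x|$. In the second round, measure $V=(vv^*)^{\Gamma}$. In total we use $2n^2+2=O(s)$ observables.

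The compression of $R^\Gamma$ to the orthonormal pair $e_0\otimes e_0$, $v$ is
\[
S=\begin{pmatrix}R_{(0,0),(0,0)}&|x|\\|x|&\ip VR\end{pmatrix}.
\]
By Lemma~\ref{lem:row} and a union bound over $a$, we have $|x|^2\geq n^2/(4s)>4$ with probability $1-o(1)$. The matrix $V$ has trace $1$ and Frobenius norm $1$. It is determined by the rows $(a,0)$ and $(0,b)$ of $\Psi$, and it is supported on the indices $(a,b)$ with $a,b\geq1$. Hence, by \eqref{eq:var}, given $V$ the variable $\ip VR$ has mean $1$ and variance $1/s$. So with probability $1-o(1)$ both diagonal entries of $S$ lie in $[0,2]$, and $\det S<0$. If a state $\sigma$ agrees with $\rho$ on the measured observables, the same compression of $\sigma^\Gamma$ equals $S/\tr R$. Then $\sigma^\Gamma$ is not positive semidefinite, and $\sigma$ is not separable \cite{Peres96}.

(b) Assume $k\geq1$, fix the seed, and reveal $\tr R$ to the procedure. Let $m=\min\{k+1,D^2\}$. Apply Gram--Schmidt to $I,O_1,\dots,O_k$, padding with further observables when one is redundant. We may then assume that the procedure chooses orthonormal $Q_1=I/\sqrt D,Q_2,\dots,Q_m$ and sees $y_t=\ip{Q_t}Y$, where $Q_t$ is a function of $y_1,\dots,y_{t-1}$. The matrix $I+\sum_ty_tQ_t$ has the same inner product as $R$ with every $Q_t$. If $|y|\le1$, then by Proposition~\ref{prop:ball} its normalization is a separable state that agrees with $\rho$ on all chosen observables. It therefore suffices to bound $\Pr[|y|>1]$.

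We start with a fixed orthonormal tuple $Q=(Q_1,\dots,Q_m)$. If the columns of $\Psi$ have law $N_\C(0,\Sigma)$ and $X\in\Herm$, then
\begin{equation}\label{eq:char}
\big|\E e^{i\ip XY}\big|=\prod_j\Big(1+\frac{\nu_j^2}{s^2}\Big)^{-s/2}\le\Big(1+\frac{\|\Sigma^{1/2}X\Sigma^{1/2}\|_F^2}{s^2}\Big)^{-s/2},
\end{equation}
where the $\nu_j$ are the eigenvalues of $\Sigma^{1/2}X\Sigma^{1/2}$. We may assume $m\le s/2$, so this function of $X$ is integrable on every affine subspace of dimension at most $m$. In particular, for $\Sigma=I$ the vector $(\ip{Q_t}Y)_{t\le m}$ has a continuous density $p_Q$.

Fix $y\neq0$ and let $H=\frac s{4|y|}\sum_ty_tQ_t$, so that $\|H\|_F=s/4$. Since $-u-\ln(1-u)\le u^2$ for $|u|\le1/4$,
\[
\E e^{\ip HY}=e^{-\tr H}\det(I-H/s)^{-s}\le e^{\|H\|_F^2/s}=e^{s/16}.
\]
Reweighting the law of $\Psi$ in proportion to $e^{\ip HY}$ gives independent columns with covariance $\Sigma=(I-H/s)^{-1}\succeq\frac45I$. By \eqref{eq:char} and Fourier inversion, the density of $(\ip{Q_t}Y)_{t\le m}$ under the reweighted law is everywhere at most
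\[
\frac1{(2\pi)^m}\int_{\R^m}\Big(1+\frac{|\theta|^2}{2s^2}\Big)^{-s/2}d\theta=\Big(\frac{s^2}{2\pi}\Big)^{m/2}\,\frac{\Gamma((s-m)/2)}{\Gamma(s/2)}\le(Cs)^{m/2}.
\]
Undoing the reweighting at the point $y$, we get
\begin{equation}\label{eq:density}
p_Q(y)\le(Cs)^{m/2}e^{s/16-s|y|/4}\qquad\text{for all $Q$ and all $y\ne0$.}
\end{equation}

Next we check that the adaptive transcript has a density that is at most $p_{Q(y)}(y)$, where $Q(y)$ is the tuple chosen along $y$. Some care is needed because $Y$ has no density when $s<D$. Let $F_0(X)=\E e^{i\ip XY}$, and for $y\in\R^t$ let
\[
F_t(y;X)=\frac1{(2\pi)^t}\int_{\R^t}F_0\Big(X+\sum_{j\le t}\theta_jQ_j(y)\Big)e^{-i\ip\theta y}\,d\theta .
\]
By \eqref{eq:char} this is continuous in $X$. We show by induction that, for almost every transcript $y$ of length $t$, we have $F_t(y;0)>0$ and the conditional characteristic function of $Y$ is $F_t(y;\cdot)/F_t(y;0)$. The case $t=0$ is trivial. Given such a $y$, the matrix $Q_{t+1}$ is fixed. For each $X$, the complex measure $\E[e^{i\ip XY}\mathbf 1\{y_{t+1}\in\cdot\}\mid y]$ has the integrable Fourier transform $\theta\mapsto F_t(y;X+\theta Q_{t+1})/F_t(y;0)$. So this measure has density
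\[
u\mapsto F_{t+1}(y,u;X)/F_t(y;0).
\]
Taking $X=0$ gives the conditional density of $y_{t+1}$. Taking $X$ in a countable dense set and using continuity completes the induction step. The product of the conditional densities telescopes to $F_m(y;0)=p_{Q(y)}(y)$, as required.

Finally, $\int_{\R^m}e^{-a|y|}dy\le(C\sqrt m/a)^m$ for all $a>0$. Hence \eqref{eq:density} gives
\[
\Pr[|y|>1]\le(Cs)^{m/2}e^{s/16-s/8}\int_{\R^m}e^{-s|y|/8}dy\le\Big(\frac{Cm}s\Big)^{m/2}e^{-s/16}.
\]
This is at most $e^{-s/16}$ when $c$ is small enough, because $m\le2k\le2cs$.
\end{proof}

\section{Conclusion}
Certifying the entanglement of a random induced state on $\C^d\otimes\C^d$ takes $\Theta(s^{4/3})$ fixed observables for $s\le cd^3$, and $\Theta(s)$ adaptive observables for $s\le cd^2$. Two cases are not settled by our results. For $d^2\ll s\le cd^3$, we only place the adaptive complexity between $\Omega(s)$ and $O(s^{4/3})$. When one of the two parties has dimension much smaller than $s^{1/3}$, Corollary~\ref{cor:lower} still holds, but we have no matching upper bound.

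\end{document}
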